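\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm2}{Theorem}
\newtheorem{defn2}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
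\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\KK}{\mathrm{K3}}

\begin{document}

\title[Splitting double planes into K3 surfaces]{Exceptional collections, and the splitting of double planes into K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study derived categories of complex surfaces up to semi-orthogonal decompositions, exceptional objects, and smooth proper deformations. Our main result is that, in this sense, every regular double cover of the plane or of a Hirzebruch surface is a sum of $p_g$ K3 surfaces. This applies to all double planes and to all minimal surfaces on the Noether line. The proof rests on a formula, valid in any dimension, for degenerations into two components whose intersection has a full exceptional collection that extends to one of them. Another consequence is an invariance theorem for rational blow-downs of surfaces of arbitrary geometric genus.
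\end{abstract}

\maketitle

\section*{Introduction}

A decomposition of the derived category of a surface decomposes its cohomology, and one would like to know how much of the converse holds. For surfaces with $p_g=q=0$, the expected pieces are exceptional objects. Vial \cite{vial} determined exactly when the lattice of such a surface splits accordingly. It does so for all those of general type. By contrast, Lin and Zhang \cite{lz} proved that only rational surfaces have a full exceptional collection of line bundles.

When $q=0$ and $p_g>0$, the Hodge numbers suggest $p_g$ pieces of K3 type, up to exceptional objects. Here the obstruction is more severe. If the canonical system is base point free, the derived category has no semi-orthogonal decomposition at all \cite{ko}.

We show that, for a large class of surfaces of general type, the suggested decomposition does hold once categories are allowed to deform and exceptional objects may be added and removed. Exceptional collections enter twice: on the double curve of a degeneration, and on its total space.

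\subsection*{Families of dg categories}
We work over $\C$. A \emph{smooth proper family} over a smooth connected affine curve $T=\Spec R$ is a category $\cB=\Perf(B)$, where $B$ is a dg $R$-algebra that is perfect both over $R$ and over $B\otimes_RB^{\mathrm{op}}$. Its fibre at a closed point $s$ is $\cB_s=\Perf(B\otimes_R\C(s))$.

\begin{defn2}
Let $\cK$ be the abelian group generated by the classes $[\cC]$ of smooth proper dg categories over $\C$, with the following relations:
\begin{enumerate}[(i)]
\item $[\cC]=[\cA]+[\cB]$ for every semi-orthogonal decomposition $\cC=\langle\cA,\cB\rangle$;
\item $[\cB_s]=[\cB_{s'}]$ for any two fibres of a smooth proper family;
\item $[D^b(\Spec\C)]=0$.
\end{enumerate}
For $X$ smooth and proper, we write $[X]=[D^b(X)]$.
\end{defn2}

Relation (i) is that of Bondal, Larsen and Lunts \cite{bll}. A category with a full exceptional collection has class zero. By the blow-up formula, the class of a surface is a birational invariant. All elliptic K3 surfaces with a section have the same class, which we denote $[\KK]$. This class has infinite order, and it is shared by all projective K3 surfaces (Remark \ref{rmk K3}).

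\subsection*{Double covers}
Our main result is the following.

\begin{thm2}[Main Theorem \ref{thm main}]\label{thm2 main}
Let $X$ be the minimal resolution of a double cover of $\PP^2$ or of a Hirzebruch surface, branched along a curve with at most simple singularities. If $q(X)=0$, then
$$[X]=p_g(X)\,[\KK]\quad\text{in }\cK.$$
\end{thm2}

For instance, the double plane branched along a smooth curve of degree $2d$ has the class of $\binom{d-1}{2}$ K3 surfaces. For $d\geq4$ its canonical bundle is ample and its derived category is indecomposable. The theorem also covers all minimal surfaces of general type with $K^2=2p_g-4$, including both of Horikawa's deformation types when $8$ divides $K^2$.

On all these surfaces, an invariant of dg categories that is additive and constant in smooth proper families therefore depends only on $p_g$ and $c_2$ (Corollary \ref{cor invariant}). In particular it cannot detect the Kodaira dimension.

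Theorem \ref{thm2 main} is an identity in $\cK$: it results from a chain of families and cancellations, and we do not construct a single family that realizes it. We do not know whether it extends to all simply connected surfaces, or even to all smooth surfaces in $\PP^3$.

\subsection*{Degenerations with two components}
The families that we use come from singular degenerations of varieties.

\begin{thm2}[Theorem \ref{thm degeneration}]\label{thm2 degeneration}
Consider a semistable degeneration of a smooth projective variety or orbifold $X$ to a transversal union $X_1\cup_DX_2$. Assume that $D$ has a full exceptional collection of vector bundles, each of which extends to a vector bundle on $X_1$. Then
$$[X]=[X_1]+[X_2]\quad\text{in }\cK.$$
\end{thm2}

We do not require the extended bundles to be exceptional, nor to deform to $X$. In our applications $X$ usually has no exceptional object whatsoever. For surfaces in toric threefolds, Theorem \ref{thm2 degeneration} shows that the class is additive when the Newton polytope is cut along a unimodular triangle (Proposition \ref{prop cut}). Theorem \ref{thm2 main} is thereby reduced to a Euclidean algorithm for lattice polygons, which is carried out in the appendix.

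A second application concerns the algebraic form of the rational blow-down.

\begin{thm2}[Theorem \ref{thm wahl}]\label{thm2 wahl}
Let $X_0$ be a projective surface whose only singularity $P$ is a Wahl singularity, and assume that $\Cl(X_0)\to\Cl(P\in X_0)$ is surjective. Then a $\Q$-Gorenstein smoothing of $X_0$ and a resolution of $X_0$ have the same class in $\cK$.
\end{thm2}

\subsection*{Earlier work}
The method of removing exceptional objects supported on a singular fibre, so as to be left with a smooth family, is due to Kuznetsov and Shinder \cite{ks}. So is the description of a node by a pair of exceptional objects on a categorical resolution. Alexeev and Kuznetsov \cite{ak} made the method work for curves of compact type by first gluing in an exceptional object, and Theorem \ref{thm2 degeneration} is modelled on their result. The additional step needed here is Proposition \ref{prop enlarge}, which produces the required objects by repeated gluing.

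For $p_g=q=0$, the decompositions behind Theorem \ref{thm2 wahl} are due to Karmazyn, Kuznetsov and Shinder \cite{kks}, Kawamata \cite{kawamata}, and Tevelev and Urz\'ua \cite{tu}, following Hacking \cite{hacking}. Those constructions use that line bundles are exceptional, which fails when $p_g>0$. Subdivisions of Newton polytopes were used in a similar spirit, for stable birational types, by Nicaise and Ottem \cite{no}.

\subsection*{Notations}
All functors are derived, and dg categories are taken up to Morita equivalence. We write $\Hom^\bullet$ for the cohomology of $\RHom$, and $\fib(f)=\cone(f)[-1]$. In a decomposition $\langle\cA,\cB\rangle$ we have $\Hom^\bullet(\cB,\cA)=0$. Such a category is smooth if and only if $\cA$ and $\cB$ are smooth and the gluing bimodule is perfect \cite{ls,orlov}.

An \emph{orbifold} is a smooth separated Deligne--Mumford stack with quasi-projective coarse space. Its category of perfect complexes is smooth over $\C$, by the K\"unneth formula of \cite{bfn} and because its diagonal is finite.

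\section{Two remarks on classes of surfaces}

The following lemmas allow us to disregard orbifold structures and rational double points.

\begin{lem}\label{lem orbifold}
Let $Z$ be a proper orbifold surface that is a scheme outside finitely many points and, possibly, one smooth rational curve. Then $[Z]=[Y]$ for any smooth projective surface $Y$ birational to $Z$.
\end{lem}

\begin{proof}
Dividing by the reflections along the curve exhibits $Z$ as a root stack over an orbifold $Z'$ with isolated stacky points. By Ishii and Ueda \cite{iu}, $D^b(Z)$ decomposes into $D^b(Z')$ and copies of the derived category of the branch curve. That curve is a weighted projective line, and so has a full exceptional collection \cite{gl}. Again by \cite{iu}, $D^b(Z')$ decomposes into exceptional objects and the derived category of the minimal resolution of its coarse space.
\end{proof}

\begin{lem}\label{lem rdp}
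In a flat projective family of surfaces with at most rational double points over a connected variety, the minimal resolutions of all fibres have the same class.
\end{lem}

\begin{proof}
We may assume that the base is a smooth curve. Near each point, after a ramified base change, there is a simultaneous minimal resolution in algebraic spaces \cite{artin}. Its perfect complexes form a smooth proper family.
\end{proof}

\section{Exceptional objects supported on a special fibre}

Let $T=\Spec R$ be a smooth connected affine curve, and let $t\in R$ generate the ideal of a closed point $o$. We call an $R$-linear dg category $\cC$ \emph{regular} if it is proper over $R$ and smooth over $\C$. The example to keep in mind is $\Perf(\cX)$, for an orbifold $\cX$ proper over $T$. In this section we enlarge $\cC$ so that certain objects supported over $o$ become exceptional.

\subsection{The operator $u$}
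Let $\iota^*$ and $\iota_*$ be the extension and restriction of scalars between $\cC$-modules and $\cC_o$-modules. We write $x_o=\iota^*x$. A $\cC_o$-module $S$ is \emph{coherent} if $\iota_*S$ lies in $\cC$. There is a natural triangle
$$S[1]\longrightarrow\iota^*\iota_*S\longrightarrow S\stackrel{u}{\longrightarrow}S[2],$$
compatible with $R$-linear functors. Thus $M=\Hom^\bullet(S,S')$ is a graded $\C[u]$-module, with $\deg u=2$. Composition is $\C[u]$-bilinear, and there is a natural exact sequence
\begin{equation}\label{eq u}
0\longrightarrow M/uM\longrightarrow\Hom^\bullet(\iota_*S,\iota_*S')\longrightarrow\ker(u|_M)[-1]\longrightarrow0.
\end{equation}

For a sequence $(S_1,\ldots,S_r)$ of coherent modules, put $M_{ij}=\Hom^\bullet(S_i,S_j)$. We say that the sequence is \emph{almost exceptional} if $M_{ij}$ is finite-dimensional for $i>j$, and each $M_{ii}$ is a finitely generated $\C[u]$-module of rank one. In that case we denote by $N_{ij}$ the torsion submodule of $M_{ij}$, for $i\geq j$.

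A graded $\C[u]$-algebra that is free of rank one is generated by its unit, since a generator of negative degree would have square zero. Therefore
$$M_{ii}=\C[u]\cdot\id\oplus N_{ii}.$$

\subsection{Enlargements}
Given $y_1,\ldots,y_r\in\cC$, we form the $R$-linear gluing $\langle a_1,\ldots,a_r,\cC\rangle$ defined by
$$\RHom(a_i,a_j)=\delta_{ij}R,\qquad\RHom(a_i,x)=\RHom(y_i,x),\qquad\RHom(x,a_i)=0\qquad(x\in\cC).$$
It is again regular. Indeed the gluing bimodule is perfect, because $R$ is perfect over $R\otimes_\C R$. An \emph{enlargement} of $\cC$ is the result of finitely many such gluings. It has the form $\langle\Lambda,\cC\rangle$, where $\Lambda$ has a full exceptional collection relative to $R$.

Suppose that we are also given morphisms $(y_i)_o\to S_i$. They define morphisms $(a_i)_o\to S_i$, whose cones we denote by $S_i'$. By semi-orthogonality,
\begin{equation}\label{eq cones}
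\RHom(S_i',S_j')=\fib\big(\RHom(S_i,S_j)\oplus\delta_{ij}\C\longrightarrow\RHom(y_i,\iota_*S_j)\big).
\end{equation}
The projection to $\RHom(S_i,S_j)$ is induced by the right adjoint of the inclusion of $\cC$, so it commutes with $u$.

\begin{prop}\label{prop enlarge}
Let $\cC$ be regular and let $(S_1,\ldots,S_r)$ be almost exceptional. Then there are an enlargement $\cC^+=\langle\Lambda,\cC\rangle$ and triangles $S_i\to S_i^+\to f_i$, with $f_i\in\Lambda_o$, such that
$$\Hom^\bullet(S_i^+,S_i^+)=\C[u],\qquad\Hom^\bullet(S_i^+,S_j^+)=0\quad\text{for }i>j.$$
\end{prop}

\begin{proof}
We describe two gluings whose combined effect is to replace each $N_{ij}$ by a shift of $uN_{ij}$. Since $u$ acts nilpotently on $N_{ij}$, the proposition follows by repeating them. Throughout, $i\geq j$.

\medskip\noindent\emph{Step 1.} Glue objects $a_i$ along $y_i=\iota_*S_i$, and use the counits $(y_i)_o\to S_i$ to form the cones $S'_i$. Put $M'_{ij}=\Hom^\bullet(S_i',S_j')$, and
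$$c_i=\cone(a_i\to y_i),\qquad e_i=\iota_*S'_i.$$
We have $\Hom^\bullet(c_i,\cC)=0$. Hence, for all indices $l$,
\begin{equation}\label{eq c}
\Hom^\bullet(c_l,e_j)=\Hom^\bullet((c_l)_o,S_j')=\delta_{lj}\C.
\end{equation}
The octahedral axiom for $(a_i)_o\to(y_i)_o\to S_i$ gives a triangle
\begin{equation}\label{eq triangle}
(c_i)_o\longrightarrow S'_i\longrightarrow S_i[2].
\end{equation}
As $\Hom^\bullet(S_i,S_j')=M_{ij}$, we obtain an exact sequence of $\C[u]$-modules
$$0\longrightarrow M_{ij}[-2]\longrightarrow M'_{ij}\longrightarrow\delta_{ij}\C\longrightarrow0,$$
in which the identity maps to $1$ when $i=j$. So the new sequence is almost exceptional.

Consider the left adjoint of the inclusion of $\cC$. It sends $a_i$ to $y_i$, hence $S'_i$ to $S_i[2]$, and it sends the morphism $S_i\to S_i'$ to $u$. It therefore maps the submodule $M_{ii}[-2]\subset M'_{ii}$ into $uM_{ii}$. Consequently, an element $\lambda\cdot\id+m$ with $m\in M_{ii}[-2]$ can be torsion only if $\lambda=0$. We conclude that the torsion submodule of $M'_{ij}$ is
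\begin{equation}\label{eq torsion}
N'_{ij}=N_{ij}[-2]\subset M_{ij}[-2].
\end{equation}

\medskip\noindent\textbf{Claim.} \emph{The space $H_{ij}=\Hom^\bullet(e_i,e_j)$ is spanned by morphisms that factor through a shift of $c_j$, together with the identity if $i=j$.}

\medskip\noindent The triangle \eqref{eq triangle} gives an exact sequence
$$\Hom^\bullet(y_i[2],e_j)\longrightarrow H_{ij}\longrightarrow\Hom^\bullet(\iota_*(c_i)_o,e_j)=\delta_{ij}(\C\oplus\C[-1]).$$
By naturality of \eqref{eq u}, the component in $\C[-1]$ is induced by the map $\ker(u|_{M'_{ii}})\to\C$, which is zero by \eqref{eq torsion}. The summand $\C$ is reached by the identity. So, up to a multiple of the identity, each homogeneous element of $H_{ij}$ factors through an object of $\cC$.

Now $e_j=\cone(\iota_*(a_j)_o\to y_j)$. Any morphism from an object of $\cC$ to $e_j$ thus factors through $y_j\to e_j$. This last morphism vanishes on $a_j$, so it factors through $c_j$. The claim is proved.

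\medskip\noindent\emph{Step 2.} The subspace $M'_{ij}/uM'_{ij}\subset H_{ij}$ contains the identity when $i=j$. By the claim, it has a complement with a homogeneous basis $\Omega_{ij}$ such that each $\omega\in\Omega_{ij}$ factors as
$$e_i\to c_j[\deg\omega]\to e_j[\deg\omega].$$
Using the first arrows of these factorizations, define
$$z_i=\fib\Big(e_i\longrightarrow\bigoplus_{j\leq i}\ \bigoplus_{\omega\in\Omega_{ij}}c_j[\deg\omega]\Big).$$
By \eqref{eq c}, $\Hom^\bullet(z_i,e_j)$ is the quotient of $H_{ij}$ by the span of $\Omega_{ij}$. In other words, composition with $(z_i)_o\to(e_i)_o\to S_i'$ induces an isomorphism
$$M'_{ij}/uM'_{ij}\stackrel{\sim}{\longrightarrow}\Hom^\bullet(z_i,e_j).$$
Glue new objects along the $z_i$, and use the morphisms $(z_i)_o\to S_i'$ to form cones $S_i''$. Formula \eqref{eq cones} identifies $\Hom^\bullet(S_i'',S_j'')$ with the $\C[u]$-submodule
$$\delta_{ij}\C\cdot\id+uM'_{ij}\subset M'_{ij}.$$
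Hence $(S_1'',\ldots,S_r'')$ is almost exceptional, with torsion submodules $uN_{ij}[-2]$.
\end{proof}

\subsection{A criterion for smoothness}

\begin{lem}\label{lem smooth}
If $\cB$ is regular and $\cB_o$ is smooth, then $\cB$ is a smooth proper family over a neighbourhood of $o$.
\end{lem}

\begin{proof}
Write $\cB=\Perf(B)$ and $A=B\otimes_RB^{\mathrm{op}}$, and let $\Delta$ be the $A$-module $B$. Shrink $T$ so that the Cartier divisor $T\subset T\times T$ has trivial conormal bundle. By assumption $\Delta$ is perfect over $B\otimes_\C B^{\mathrm{op}}$. Extending scalars back to $A$ gives a perfect $A$-module $\Delta_1$, with a triangle
$$\Delta_1\longrightarrow\Delta\stackrel{\kappa}{\longrightarrow}\Delta[2].$$
The module $\Delta_m=\fib(\kappa^m)$ is an iterated extension of the $\Delta_1[2i]$ for $0\leq i<m$, so it is perfect.

As $\Delta$ has bounded cohomology, it is the homotopy colimit of the $\Delta_m$. The complex $\RHom_A(\Delta_1,\Delta)$ is perfect over $R$. It follows that $\Ext^n_A(\Delta,\Delta)=\Ext^n_A(\Delta_m,\Delta)$ for fixed $n$ and large $m$, and this $R$-module is finitely generated.

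Its quotient by $t$ embeds into the $n$-th Hochschild cohomology group of $\cB_o$. That group vanishes for large $n$, because $\cB_o$ is smooth and proper. By Nakayama's lemma, some $\kappa^m$ vanishes near $o$. There $\Delta$ is a direct summand of $\Delta_m$, hence perfect.
\end{proof}

\section{Degenerations with two components}

Let $\cX\to T$ be a flat proper morphism from an orbifold, smooth over $T\setminus\{o\}$. We assume that the fibre over $o$ is a reduced divisor $X_o=X_1\cup X_2$, where $X_1$ and $X_2$ are smooth and meet transversally along $D$.

\subsection{The degeneration formula}

\begin{thm}\label{thm degeneration}
Assume that there are vector bundles $\sigma_1,\ldots,\sigma_r$ on $X_1$ whose restrictions $p_i=\sigma_i|_D$ form a full exceptional collection on $D$. Then, after shrinking $T$, there is a smooth proper family $\cB$ such that
$$\cB_s=\langle\Lambda_s,D^b(X_s)\rangle\quad(s\neq o),\qquad\langle\cA,\cB_o\rangle=\langle\Lambda_o,D^b(X_1),D^b(X_2)\rangle,$$
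where $\Lambda_s$, $\Lambda_o$ and $\cA$ have full exceptional collections. In particular $[X_s]=[X_1]+[X_2]$.
\end{thm}

\begin{proof}
We first construct $\cB$, and then identify its special fibre inside a categorical resolution.

\medskip\noindent\emph{Step 1: the family.} Let $\cC=\Perf(\cX)$, so that $\cC_o=\Perf(X_o)$. Let $S_i$ be $\sigma_i$ viewed as a sheaf on $X_o$. Near $D$ we have \'etale coordinates with $t=xy$ and $X_1=\{y=0\}$. The free resolution of $O_{X_1}$ over $O_{X_o}$ is $2$-periodic, with differentials $y,x,y,\ldots$, and $u$ is its periodicity operator. So the sheaves $\mathcal{E}xt^n(S_i,S_j)$ vanish for odd $n$, and powers of $u$ identify them with $\mathcal{H}om_D(p_i,p_j)$ for even $n>0$. The complex
$$Q_{ij}=\cone\big(\RHom_{X_1}(\sigma_i,\sigma_j)\to\RHom_{X_o}(S_i,S_j)\big)$$
is therefore filtered by the $\RHom_D(p_i,p_j)[-2k]$, for $k\geq1$. It is acyclic for $i>j$. For $i=j$, the images of $u,u^2,\ldots$ form a basis of its cohomology.

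Hence $(S_1,\ldots,S_r)$ is almost exceptional. Let $\cC^+=\langle\Lambda,\cC\rangle$ and $S_i\to S_i^+\to f_i$ be given by Proposition \ref{prop enlarge}. By \eqref{eq u}, the objects $\iota_*S_i^+$ form an exceptional collection in the $\C$-linear category $\cC^+$. Their morphism spaces to and from any object are finitely generated $t$-torsion $R$-modules, hence finite-dimensional. We get an $R$-linear decomposition
$$\cC^+=\langle\iota_*S_1^+,\ldots,\iota_*S_r^+,\cB\rangle.$$
The category $\cB$ is regular, and $\cB_s=\cC^+_s=\langle\Lambda_s,D^b(X_s)\rangle$ for $s\neq o$.

The fibre $\cB_o$ is the left orthogonal of the objects $\iota^*\iota_*S_i^+$. For $x\in\cC_o^+$, the operator $u$ is nilpotent on the finite-dimensional space $\Hom^\bullet(x,S_i^+)$. Thus
\begin{equation}\label{eq Bo}
\cB_o=\{x\in\cC_o^+:\Hom^\bullet(x,S_i^+)=0\text{ for all }i\}.
\end{equation}

\medskip\noindent\emph{Step 2: the resolution.} Let $\cY$ be the dg category of triples $x=(x_1,x_2,\varphi)$, with $x_l\in D^b(X_l)$ and $\varphi:x_1|_D\to x_2|_D$. Its morphism complexes are
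$$\RHom(x,x')=\fib\big(\RHom(x_1,x_1')\oplus\RHom(x_2,x_2')\to\RHom(x_1|_D,x'_2|_D)\big).$$
Thus $\cY=\langle D^b(X_1),D^b(X_2)\rangle$ is smooth and proper. Put $\nu(x)=\fib(\varphi)\in D^b(D)$. By Milnor patching \cite[\S16.2]{lurie}, $\Perf(X_o)$ is the kernel of $\nu$.

Let $g:\Lambda_o\to\Perf(X_o)$ be the functor that represents the gluing bimodule of $\cC_o^+$. Glue $\Lambda_o$ to $\cY$ by the same rule, $\RHom(a,x)=\RHom(g(a),x)$. This gives a smooth proper category $\cY^+=\langle\Lambda_o,\cY\rangle$. Extend $\nu$ to $\cY^+$ by composing it with the right adjoint of the inclusion of $\cY$. Its kernel is then the full subcategory $\cC_o^+$.

Let $\rho$ be the restricted Yoneda functor from $\cY^+$ to $\cC_o^+$-modules. It sends $(\sigma_i,0,0)$ to $S_i$, so the triangles of Step 1 lift to triangles
$$(\sigma_i,0,0)\longrightarrow E_i\longrightarrow f_i,\qquad\rho(E_i)=S_i^+,\qquad\nu(E_i)=p_i.$$
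The map $\RHom(x,x')\to\RHom(\rho x,\rho x')$ is an isomorphism if $x\in\Lambda_o$. It is also an isomorphism if $x=(\sigma_i,0,0)$ and $x'\in\Lambda_o$, as both sides then vanish. Hence there is a triangle
$$\RHom(E_i,E_j)\longrightarrow\RHom(S_i^+,S_j^+)\longrightarrow Q_{ij}.$$
For $i=j$, the second arrow sends $u^k$ to the class of $u^k$, by naturality. Comparing Proposition \ref{prop enlarge} with the description of $Q_{ij}$, we find that $(E_1,\ldots,E_r)$ is an exceptional collection in $\cY^+$.

\medskip\noindent\emph{Step 3: the right adjoint of $\nu$.} Let $j_l:D\to X_l$ be the inclusions, and let $N$ be the normal bundle of $j_1$. As $X_o$ is a principal divisor, the normal bundle of $j_2$ is $N^{-1}$. For a vector bundle $p$ on $D$, we thus have triangles
$$p[3]\to j_1^*j_{1*}(p\otimes N)[2]\to p\otimes N[2],\qquad p\otimes N[2]\to j_2^*j_{2*}p[1]\to p[1].$$
Let $\varphi$ be the composite through $p\otimes N[2]$, and set
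$$K(p)=\big(j_{1*}(p\otimes N)[2],\ j_{2*}p[1],\ \varphi\big)\in\cY.$$
By the second triangle, for $x\in\cY$,
$$\RHom(x,K(p))=\fib\big(\RHom(x_2|_D,p[1])\to\RHom(x_1|_D,p[1])\big)=\RHom(\nu(x),p).$$
For $x\in\Lambda_o$ the outer terms both vanish, since $\nu g=0$. So their equality holds on all of $\cY^+$. The octahedral axiom also gives a triangle
$$p[3]\longrightarrow\nu K(p)\longrightarrow p.$$

Put $K_i=K(p_i)$. Then $\RHom(E_i,K_j)=\RHom(p_i,p_j)$. The complex $\RHom(K_i,K_j)$ is an extension of $\RHom(p_i,p_j)[-3]$ by $\RHom(p_i,p_j)$. Duality for $j_1$ gives
$$\RHom(K_i,E_j)=\RHom_{X_1}(j_{1*}(p_i\otimes N)[2],\sigma_j)=\RHom(p_i,p_j)[-3].$$
All three complexes vanish for $i>j$.

\medskip\noindent\emph{Step 4: the complement of $\cB_o$.} Let $F_i$ be the fibre of the unit $\eta:E_i\to K_i$. As $\eta$ spans $\Hom^\bullet(E_i,K_i)$, we have $\Hom^\bullet(E_i,F_i)=0$.

The generator $\gamma$ of $\Hom^3(K_i,E_i)$ is given by the connecting morphism of
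$$0\to\sigma_i\to\sigma_i(D)\to j_{1*}(p_i\otimes N)\to0.$$
The map $\sigma_i\to\sigma_i(D)$ vanishes on $D$. Hence the composite $p_i[3]\to\nu K_i\xrightarrow{\nu(\gamma)}p_i[3]$ is an isomorphism. By adjunction, $\eta\gamma$ is non-zero in $\Hom^\bullet(K_i,K_i)=\C\oplus\C[-3]$. It follows that $\Hom^\bullet(K_i,F_i)=\C[-1]$, and so
$$\Hom^\bullet(F_i,F_i)=\Hom^\bullet(K_i[-1],F_i)=\C.$$

We have shown that $(F_1,E_1,\ldots,F_r,E_r)$ is an exceptional collection. Let $\cA$ be the category that it generates; this is also generated by the $E_i$ and the $K_i$. Since the $p_i$ generate $D^b(D)$, the left orthogonal of the $K_i$ is $\ker\nu=\cC_o^+$. By \eqref{eq Bo}, we conclude that $\cY^+=\langle\cA,\cB_o\rangle$. In particular $\cB_o$ is smooth, and Lemma \ref{lem smooth} finishes the proof.
\end{proof}

\subsection{Consequence for rational blow-downs}
A \emph{Wahl singularity} is a quotient singularity of type $\frac1{n^2}(1,na-1)$, with $a$ prime to $n$. Its local class group is $\Z/n^2$.

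\begin{thm}\label{thm wahl}
Let $\cX\to T$ be a projective $\Q$-Gorenstein smoothing of a surface $X_0$ whose only singularity $P$ is a Wahl singularity. Assume that $\Cl(X_0)\to\Cl(P\in X_0)$ is surjective, and let $Y$ be a resolution of $X_0$. Then $[X_s]=[Y]$ for every smooth fibre $X_s$.
\end{thm}

\begin{proof}
\'Etale-locally at $P$, the family is $\{xy=z^n+t^m\}/\mu_n$, with $\mu_n$ acting on $(x,y,z)$ with weights $(1,-1,a)$; see \cite{hacking}. After a base change, $m=2nc$ for some integer $c$.

We use a stacky variant of Hacking's weighted blow-up, with weights $(nc,nc,2c,1)$ on $(x,y,z,t)$. It replaces the chart by
$$\big[\{(x,y,z,\tau,w):xy=z^n+\tau^m,\ (x,y,z,\tau)\neq0\}\,/\,\Gm\times\mu_n\big],\qquad t=w\tau,$$
where $\Gm$ acts with weights $(nc,nc,2c,1,-1)$, and $\mu_n$ fixes $\tau$ and $w$. The new total space is an orbifold. Its special fibre is the transversal union of $X_1=\{\tau=0\}$, the proper transform of $X_0$, and $X_2=\{w=0\}$.

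Their intersection is $D=[(\C^2\setminus0)/\Gm\times\mu_{n^2}]$, where $\Gm$ acts with weights $(c,c)$. This toric stack has a full exceptional collection of line bundles \cite{bh}. Its Picard group is the character group of $\Gm\times\mu_{n^2}$. The quotient of this group by the normal bundle of $D$ in $X_1$ is the local class group of $P$. By our hypothesis, $\Pic(X_1)\to\Pic(D)$ is therefore surjective.

Theorem \ref{thm degeneration} gives $[X_s]=[X_1]+[X_2]$. Now $X_1\setminus D=X_0\setminus P$, while $X_2\setminus D$ is the smooth rational surface $\{xy=z^n+1\}/\mu_n$. By Lemma \ref{lem orbifold}, $[X_1]=[Y]$ and $[X_2]=0$.
\end{proof}

\section{Double covers of rational surfaces}

For a three-dimensional lattice polytope $\Delta$, let $S_\Delta$ be a smooth projective model of the surface in $\Gm^3$ defined by a non-degenerate Laurent polynomial with Newton polytope $\Delta$. These surfaces form a connected smooth family in a suitable toric threefold, so $[S_\Delta]$ depends only on $\Delta$. By Khovanskii \cite{khovanskii}, $q(S_\Delta)=0$, and $p_g(S_\Delta)$ is the number of interior lattice points of $\Delta$.

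\subsection{Cutting Newton polytopes}
A lattice triangle is \emph{unimodular} if its only lattice points are its vertices.

\begin{prop}\label{prop cut}
Suppose that a plane cuts $\Delta$ into two three-dimensional lattice polytopes $\Delta_1$ and $\Delta_2$, and that $\Delta_1\cap\Delta_2$ is a unimodular triangle. Then
$$[S_\Delta]=[S_{\Delta_1}]+[S_{\Delta_2}]\quad\text{and}\quad p_g(S_\Delta)=p_g(S_{\Delta_1})+p_g(S_{\Delta_2}).$$
\end{prop}

\begin{proof}
The second equality holds because the triangle contains no interior lattice point of $\Delta$.

Let $\ell$ be a primitive integral affine function that vanishes on the plane, and let $\ell_0$ be its linear part. Consider the polyhedron
$$\widetilde\Delta=\{(v,k):v\in\Delta,\ k\geq\max(0,\ell(v))\}.$$
The rays of its normal fan are generated by $(0,1)$, by $(-\ell_0,1)$, and by vectors $(n,0)$ with $n$ primitive. Choose a projective simplicial refinement with the same rays, and let $\cP\to\mathbb{A}^1$ be the associated toric orbifold. Its fibre over $0$ is the reduced union of the two toric divisors given by the first two rays. Every two-dimensional cone containing one of these two rays is unimodular.

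The polyhedron $\widetilde\Delta$ defines a base point free linear system on $\cP$. Let $\cX$ be the member with equation
$$\sum_{v\in\Delta\cap\Z^3}c_v\,t^{\max(0,\ell(v))}x^v=0,$$
for general coefficients $c_v$. By Bertini's theorem, $\cX$ is smooth and transversal to all toric strata. Over a neighbourhood of $0$, it is a degeneration as in Section 3.

Its general fibre is birational to $S_\Delta$, and the components $X_l$ of its special fibre are birational to $S_{\Delta_l}$. These three orbifolds have isolated stacky points; for the $X_l$ this follows from the unimodularity noted above. So Lemma \ref{lem orbifold} applies to them.

The double curve $D$ is a general line in the plane defined by the triangle $\Delta_1\cap\Delta_2$, with a possible orbifold structure at its three boundary points. It is a weighted projective line, so it has a full exceptional collection of line bundles \cite{gl}. The three boundary points generate $\Pic(D)$, and each of them is cut out transversally by a toric divisor of $\cP$. Hence every line bundle on $D$ extends to $X_1$, and Theorem \ref{thm degeneration} applies.
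\end{proof}

For a convex lattice polygon $\Pi\subset\mathbb{R}^2$, let $S_\Pi$ be the surface associated with the pyramid
$$\conv\big(\Pi\times\{0\},(0,0,2)\big).$$
We may take it to be birational to $\{y^2=F\}$, for a general $F$ with Newton polygon $\Pi$.

Call a lattice point \emph{even} if it lies in $2\Z^2$, and \emph{odd} otherwise. Then $p_g(S_\Pi)$ is the number of even points in the interior of $\Pi$. Call a lattice segment $PQ$ \emph{good} if $Q-P$ is primitive and both $P$ and $Q$ are odd. In that case $P$ and $Q$ are distinct and non-zero modulo $2$, so $\det(P,Q)$ is odd. The cross product of $(Q-P,0)$ and $(-P,2)$ is then primitive. This means that the triangle joining a good segment to the apex is unimodular.

Let $\cN$ be the set of polygons $\Pi$ such that $[S_\Pi]=p_g(S_\Pi)[\KK]$. Proposition \ref{prop cut} gives:
\begin{enumerate}
\item[(N1)] If a good chord cuts $\Pi$ into $\Pi_1$ and $\Pi_2$, and two of these three polygons lie in $\cN$, then so does the third.
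\end{enumerate}

\subsection{Elliptic surfaces}
For $n\geq1$, the minimal Weierstrass fibrations over $\PP^1$ with $\chi(O)=n$ are parametrized by an open subset of $H^0(O(4n))\oplus H^0(O(6n))$. They have at most rational double points. By Lemma \ref{lem rdp}, all elliptic surfaces over $\PP^1$ with a section and with $\chi(O)=n$ have the same class $\varepsilon_n$. We have $\varepsilon_1=0$, and $\varepsilon_2=[\KK]$ by definition.

\begin{lem}\label{lem elliptic}
We have $\varepsilon_n=(n-1)[\KK]$. Moreover:
\begin{enumerate}
\item[(N2)] Every polygon of lattice width at most $3$ lies in $\cN$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Pi$ have lattice width at most $3$. After a monomial change of coordinates, $S_\Pi$ is birational to $y^2=G(x,s)$ or to $y^2=xG(x,s)$, where $G$ is irreducible of degree $1$, $2$ or $3$ in $x$. Over $\C(s)$, this curve either has genus zero, or has genus one and a rational point. In the first case $S_\Pi$ is rational. In the second it is birational to an elliptic surface with a section. As $q(S_\Pi)=0$, in both cases
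$$[S_\Pi]=\varepsilon_{p_g(S_\Pi)+1}.$$

For $n\geq2$, the triangle with vertices $(0,0)$, $(3,0)$, $(0,6n)$ has $n-1$ even interior points. The good chord from $(3,0)$ to $(0,7)$ cuts it into two triangles, with $1$ and $n-2$ such points. So $\varepsilon_n=\varepsilon_2+\varepsilon_{n-1}$ by Proposition \ref{prop cut}. Both assertions follow.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{thm main}
Let $X$ be the minimal resolution of a double cover of $\PP^2$ or of a Hirzebruch surface $\FF_e$, branched along a curve $B$ with at most simple singularities. If $q(X)=0$, then $[X]=p_g(X)[\KK]$.
\end{thm}

\begin{proof}
Blowing up a point of $\PP^2\setminus B$, we may assume that the base is $\FF_e$. Let $C_0$ be a section with $C_0^2=-e$, and let $f$ be a fibre. Write $B\sim(h+1)C_0+bf$, with $h$ odd and $b$ even. If $h=-1$ or $b=0$, then $X$ is ruled, hence rational, and both sides vanish. So assume that $h\geq1$ and $b>0$.

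Put $\alpha=b-eh=(B-C_0)\cdot C_0$. If $C_0\subset B$, then $\alpha\geq0$ because $B$ is reduced. Otherwise $\alpha=B\cdot C_0+e\geq0$. So the system $|hC_0+bf|$ is base point free. A general member $B'$ is smooth and transversal to $C_0$, and its Newton polygon is
$$\Pi=\conv\big((0,0),\,(b,0),\,(\alpha,h),\,(0,h)\big).$$

The curves $B$ and $C_0+B'$ both lie in the connected open subset of $|B|$ that parametrizes curves with at most simple singularities. The double cover branched along $C_0+B'$ is birational to $S_\Pi$. Hence $p_g(X)=p_g(S_\Pi)$, and $[X]=[S_\Pi]$ by Lemma \ref{lem rdp}. Since $\cN$ satisfies (N1) and (N2), Theorem \ref{thm appendix} shows that $\Pi\in\cN$.
\end{proof}

\begin{cor}
Every minimal surface $X$ of general type with $K_X^2=2p_g(X)-4$ satisfies $[X]=p_g(X)[\KK]$.
\end{cor}

\begin{proof}
Horikawa \cite{horikawa} showed that such a surface is regular, and that it is the minimal resolution of a double cover as in Theorem \ref{thm main}.
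\end{proof}

\begin{cor}\label{cor invariant}
Let $\phi$ be an invariant of smooth proper dg categories with values in an abelian group. Assume that it is additive for semi-orthogonal decompositions and constant in smooth proper families. Then, for $X$ as in Theorem \ref{thm main},
$$\phi(X)=p_g(X)\,\phi(\KK)+\big(c_2(X)-24p_g(X)\big)\,\phi(\Spec\C).$$
\end{cor}

\begin{proof}
The Euler characteristic $\chi$ of Hochschild homology is such an invariant, and it equals $c_2$ on surfaces. The invariant $\phi-\chi\cdot\phi(\Spec\C)$ factors through $\cK$.
\end{proof}

\begin{rmk}\label{rmk K3}
The Hochschild homology groups of a smooth proper family are locally free \cite{mathew}. Hence $\dim\mathrm{HH}_2$ defines a homomorphism $\cK\to\Z$, which equals $p_g$ on surfaces. So $[\KK]$ has infinite order, and two surfaces as in Theorem \ref{thm main} have the same class exactly when they have the same geometric genus.

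Moreover, the moduli space of primitively quasi-polarized K3 surfaces of a given degree is connected, and it contains elliptic surfaces with a section. By Lemma \ref{lem rdp}, every projective K3 surface has class $[\KK]$.
\end{rmk}

\appendix

\section{On cutting lattice polygons}

In this appendix, $\cN$ is any set of convex lattice polygons that satisfies (N1) and (N2). Odd points and good segments are as in Section 4.

\begin{thm}\label{thm appendix}
Let $h\geq1$ be odd, and let $\alpha,e\geq0$ be integers such that $b=\alpha+eh$ is even and positive. Then $\conv\big((0,0),(b,0),(\alpha,h),(0,h)\big)$ lies in $\cN$.
\end{thm}

The main work is with triangles. A triangle with apex $R$ and base $PQ$ is \emph{good} if the segments $RP$ and $RQ$ are good. In suitable affine coordinates on the lattice,
$$R=(0,h),\qquad P=(r,0),\qquad Q=(r',0),\qquad h>0,\quad r<r'.$$
We then say that the triangle has \emph{height} $h$ and \emph{type} $(h;r,r')$. The integers $r$ and $r'$ are prime to $h$. In these coordinates the even points form some coset of $2\Z^2$. By a shear or a reflection, the same triangle also has the types $(h;r+kh,r'+kh)$, for $k\in\Z$, and $(h;-r',-r)$.

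The next lemma exchanges base and height, much as the reciprocity law for Dedekind sums does.

\begin{lem}\label{lem reciprocity}
Consider a good triangle of type $(h;r,r')$ with $h\geq3$ and $r>0$. Let $j\in\{1,2\}$ be congruent to $h$ modulo $2$, and put $R'=(0,j)$. Then the triangles with base $R'R$ and apex $P$, respectively $Q$, are good, of types $(r;j,h)$ and $(r';j,h)$. If both lie in $\cN$, then so does $PQR$.
\end{lem}

\begin{proof}
The point $R'$ is congruent to $R$ modulo $2$, so it is odd. If $j=2$, then $h$ is even, so $r$ and $r'$ are odd. In all cases $R'P$ and $R'Q$ are therefore good. This proves the first assertion.

Both diagonals of the convex quadrilateral $R'PQR$ are good. The diagonal $R'Q$ cuts it into $R'QR$ and $R'PQ$, and the latter has width at most $2$. So the quadrilateral lies in $\cN$. The diagonal $PR$ cuts it into $R'PR$ and $PQR$, and (N1) gives the conclusion.
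\end{proof}

\begin{prop}\label{prop triangles}
Every good triangle lies in $\cN$.
\end{prop}

\begin{proof}
We argue by induction on the height $h$. For $h\leq3$ this is (N2), so let $h\geq4$.

Suppose that $(kh,0)$ lies on the base. It is not an end point, since $r$ and $r'$ are prime to $h$. If the points $(kh\pm1,0)$ are odd, we join both to the apex. This is always the case when $h$ is even, as they are then congruent to $P$ modulo $2$. Otherwise $h$ is odd, and the points $(kh\pm1,0)$ are even, hence are not end points. We then join the odd points $(kh\pm2,0)$ to the apex. All these segments are good.

Doing this for every such $k$, we cut the triangle into good triangles of three kinds.
\begin{enumerate}[(a)]
\item Type $(h;-1,1)$. These have width at most $2$.
\item Type $(h;r,r')$ with $0<r<r'<h$. These lie in $\cN$ by Lemma \ref{lem reciprocity} and the induction hypothesis.
\item Type $(h;-2,2)$, with $h\geq5$ odd.
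\end{enumerate}

A triangle of the third kind also has type $(h;h-2,h+2)$. By Lemma \ref{lem reciprocity}, it is enough to treat good triangles of types $(h-2;1,h)$ and $(h+2;1,h)$. The former is covered by induction.

In the latter, the point $(h-2,0)$ is odd, being congruent to the vertex $(h,0)$ modulo $2$. Also $h-2$ is prime to $h+2$. Joining this point to the apex gives two good triangles, of types $(h+2;1,h-2)$ and $(h+2;h-2,h)$. The second also has type $(h+2;2,4)$. Lemma \ref{lem reciprocity} reduces these two to good triangles of heights $1$, $h-2$, $2$ and $4$. All of these are less than $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm appendix}]
By (N2) we may assume that $h\geq5$. The chord from $(0,h)$ to $(1,0)$ and the chord from $(\alpha,h)$ to $(b-1,0)$ are good. Each cuts off a triangle of width one. It remains to treat
$$\Pi'=\conv\big((1,0),\,(b-1,0),\,(\alpha,h),\,(0,h)\big).$$
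If $\alpha=0$, this is a good triangle, and Proposition \ref{prop triangles} applies.

Suppose that $\alpha>0$. As $h$ is odd, there is an odd integer $p>1$ such that $p$ and $p-\alpha$ are both prime to $h$. Choose $k>0$ such that $b'=b-1+2kh$ exceeds $p$. Attach to $\Pi'$ the good triangle with apex $(\alpha,h)$ and base from $(b-1,0)$ to $(b',0)$. We obtain the trapezoid
$$\Pi''=\conv\big((1,0),\,(b',0),\,(\alpha,h),\,(0,h)\big).$$
The good chords from $(p,0)$ to $(0,h)$ and to $(\alpha,h)$ cut $\Pi''$ into three good triangles. By Proposition \ref{prop triangles} and (N1), $\Pi''$ lies in $\cN$, and hence so does $\Pi'$.
\end{proof}

\end{document}
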